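\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb E}
\newcommand{\one}{\mathbf 1}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\cost}{\operatorname{cost}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cH}{\mathcal H}
\newcommand{\Eo}{\mathcal E^{*}}
\newcommand{\Em}{\mathcal E^{\mathrm{ML}}}
\newcommand{\Ns}{N_{\mathrm{sw}}}
\newcommand{\La}{\Lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\sd}{\mathbin{\triangle}}

\title{Gaussian Database Alignment for Every Covariance\\ and Inside the Phase Transition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Two databases hold correlated Gaussian features of $n$ common users, and each may also hold polynomially many unmatched users. We determine the smallest expected number of alignment errors up to a factor $n^{o(1)}$, uniformly over all dimensions and covariances, and show that maximum likelihood attains it. Dai, Cullina and Kiyavash allowed unmatched users on one side, needed weak correlations for their sharpest bounds, and proved a converse only for planted matching. Our formula also holds inside the discontinuity of the error exponent, which it resolves into an explicit continuous curve. For example, balanced Gaussian planted matching at signal strength $2\log n-\lambda/\log n$ has error exponent $\max\{0,\frac12-\pi\sqrt{2/\lambda}\}$. For planted matching we find the number of errors up to polylogarithmic factors throughout the transition. Finally, the conjecture that concentrating information in fewer features helps alignment is true for the exponent and false for the number of errors itself.
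\end{abstract}

\section{Introduction}

Records of the same people often appear in several anonymized collections. Correlation between the records can reveal which of them belong together, and this matters both for merging data and for privacy. When exact recovery of the correspondence is impossible, the natural question is how many users must be misaligned.

For database alignment, the exact recovery threshold was found in \cite{CMK} for finite alphabets and in \cite{DCK19} for Gaussian features. Polynomial error bounds followed in \cite{DCK20}. The closest work is that of Dai, Cullina and Kiyavash \cite{DCK}. They bound the error exponent of maximum likelihood when one database has unmatched users, and obtain a boundary with elliptic, parabolic, vertical and linear pieces. The curved pieces require every canonical correlation to tend to zero, and the converse covers only independent edge weights. They ask whether low dimension is easier, how many errors occur near the vertical piece, and when such a discontinuity exists.

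For balanced databases with equal correlations, Kunisky and Niles-Weed \cite{KNW} found the exponent of maximum likelihood in a range where transpositions dominate, and predicted a jump at the end of that range. Lower bounds for geometric models appear in \cite{WWXY,SO}, and the all-or-nothing transition in high dimension in \cite{WYFM}. Wang and Hu \cite{WH} give recovery thresholds for several databases and identify rare subpopulations as an obstruction to exact recovery.

In planted matching \cite{CKKVZ} the edge weights are independent. The threshold for almost-exact recovery in the sparse and exponential models was studied in \cite{MMX,SSZ,DWXY}. In particular, Ding, Wu, Xu and Yang \cite{DWXY} proved that the exponential model has an error fraction $\exp(-\Theta(x^{-1/2}))$ at distance $x$ from its threshold. As they remark, their converse does not cover Gaussian weights on the complete bigraph.

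We give matching upper and lower bounds for every covariance, with unmatched users on both sides, and with no margin excluded around the discontinuity. The main step is a two-sided comparison of the number of errors with a deterministic spectral problem (Theorem~\ref{thm:barrier}). It is accurate enough to resolve a window of width $1/\log n$ in mutual information, despite the dependence between edge weights.

Several ingredients come from earlier work. Traces of the square root of the joint density are used in \cite{CMK}, and disjoint transpositions in \cite{KNW}. Lemma~\ref{lem:sub} is a quantitative form of the marking argument of \cite{WH}. Posterior sampling, confined alternating paths and Tur\'an's theorem are combined in \cite{DWXY}. The analogy with branching random walks appears in \cite{SSZ}, and the cosine profile is familiar from \cite{BD}.

\section{Model}

\subsection{Notation}

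Write $\La=\log n$, fix $A\ge2$, and take $n$ large. The constants $c,C>0$ may depend on $A$. We write $a\lesssim b$ for $a\le\La^Cb$, and $a\approx b$ if $a\lesssim b\lesssim a$. The symbols $O$ and $\asymp$ hide only constants.

\subsection{Correlated Gaussian databases}

The user sets have sizes $|\mathcal U|=n+r$ and $|\mathcal V|=n+s$, with $0\le r\le s\le n^A$. The true matching $M$ is uniform among matchings with $n$ edges. In canonical form \cite[Appendix B]{DCK}, each feature vector has the standard Gaussian law $P_X$ on $\mathbb R^d$. A matched pair $(x,y)$ has the Gaussian law $P$ with independent coordinates and correlations $\rho_1,\dots,\rho_d\in(0,1)$. Distinct matched pairs and unmatched users are independent. Set
\[
\zeta_i=-\tfrac12\log(1-\rho_i^2),\qquad \zeta=\sum_i\zeta_i,
\]
and assume $\zeta\le A\La$. There is no other restriction on $d$ or the $\rho_i$.

Let $P_0=P_X\otimes P_X$ and $L=dP/dP_0$. We write $\E_0$ for expectation when all users are unmatched. Integrals over features are against $P_X$.

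\subsection{Planted matching}\label{sec:pm}

Here the edge weights are independent given $M$, with law $\mathcal N(\mu,1)$ on $M$ and $\mathcal N(0,1)$ elsewhere. We put $\zeta=\mu^2/2$, regard the feature space as a single point, and let $L$ be the likelihood ratio of an edge weight.

\subsection{Estimators}

Let $\Eo$ be the minimum of $\E|M\sd\hat M|$ over all estimators $\hat M\subseteq\mathcal U\times\mathcal V$. Let $\Em$ be its value for the maximum likelihood estimator, which maximizes $\prod_{e\in m}L_e$ over matchings $m$ with $n$ edges.

Fix $n,r,s,\zeta$ and take $d\to\infty$ equal features. By the central limit theorem, the matrix $(\log L_e)$ converges in law to that of planted matching. Both risks are expectations of bounded, almost surely continuous functions of this matrix. Bounds that are uniform in $d$ therefore pass to planted matching.

\section{Results}

Define $\omega_i>0$ by $\cosh\omega_i=e^{\zeta_i}$. For $\theta\in[0,1]$ let
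\begin{align*}
\psi_0(\theta)&=\sum_i\min_{0\le u\le\omega_i/2}\big[\log\cosh(\omega_i/2-u)+\theta\log\cosh(\omega_i/2+u)\big],\\
\psi_1(\theta)&=\frac\theta2\sum_i\log\frac{\theta+e^{2\zeta_i}}{1+\theta},\qquad
\psi_2(\theta)=\theta\zeta+\frac12\sum_i\log(1-\theta^2\rho_i^2).
\end{align*}
These correspond to the dependence measure of Lapidoth and Pfister \cite{LP}, Gallager's function \cite{Gal}, and the Chernoff exponent. Put
\[
\zeta_*=\psi_0(1)=\sum_i\log\frac{1+e^{\zeta_i}}2,\qquad
\eta=\La-\zeta_*,\qquad \sigma^2=2\sum_i(1-e^{-\zeta_i}).
\]
For planted matching, use the limits $\psi_0=\psi_1=\theta\zeta/(1+\theta)$, $\psi_2=\theta(1-\theta)\zeta$ and $\sigma^2=2\zeta$. With $S=n^2e^{-\zeta}$ and $z_\theta=n^{1-\theta}(rs)^\theta e^{-\psi_2(\theta)}$, define
\begin{align*}
\Ns&=\min\{n,S\},&
N_0&=n\inf_{0\le\theta<1}\exp\frac{\theta\La-\psi_0(\theta)}{1-\theta},\\
N_1&=\min_{0\le\theta\le1}ns^\theta e^{-\psi_1(\theta)},&
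N_2&=\min_{0\le\theta\le1}\min\big\{z_\theta,\,z_\theta^{1/\max(\theta,1-\theta)}\big\}.
\end{align*}
We take $N_1=0$ if $s=0$ and $N_2=0$ if $r=0$, and write $N=\Ns+N_1+N_2$.

\subsection{Achievability and converse}

\begin{theorem}[Expected number of errors]\label{thm:main}
Uniformly over both models, $\Eo$ and $\Em$ are each equal to
\[
n^{o(1)}\cdot
\begin{cases}
N,&\eta\le0,\\[2pt]
N+N_0\exp\Big(-\dfrac{\pi\sigma}{2\sqrt\eta}\Big),&\eta>0.
\end{cases}
\]
If $\eta\le-1/\La$ or $\eta\ge\La/A$, the factor $n^{o(1)}$ can be replaced by $\La^{O(1)}$.
\end{theorem}

For planted matching the polylogarithmic accuracy holds everywhere. Let $h(w)$ be the norm of the operator with kernel $(2\pi)^{-1/2}e^{-(x+y)^2/2}$ on $L^2(w/2,\infty)$. It decreases continuously from $1$ to $0$.

\begin{theorem}[Planted matching]\label{thm:pm}
Let $\zeta=2\La-t\ge\La$. If $t>0$, define $w$ by $h(w)=e^{-t/4}$, and otherwise put $w=-\infty$. Then
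\[
\Eo\approx\Em\approx N+\sqrt n\,e^{\mu w/2}.
\]
Moreover, $w\sim\sqrt{t/2}$ as $t\to\infty$, and $w\sim-\pi\sqrt{2/t}$ as $t\downarrow0$.
\end{theorem}

For $\zeta\le\La$ both risks are $\approx n$ by Lemma~\ref{lem:N}. For $r=s=0$ and fixed $c,\lambda>0$, Theorem~\ref{thm:pm} gives the following values. The first row answers a question of \cite[Section 4]{DCK}.\footnote{The additive constant in the vertical row of \cite[Theorem 3.2]{DCK} is printed as $2\log\frac{\sqrt5-1}2$. Its proof requires the opposite sign.}
\begin{center}
\begin{tabular}{|l|l|}
\hline
Signal strength $\zeta$&Expected number of errors\\
\hline
$2\log n-c\log\log n$&$\sqrt n\exp\big((1+o(1))\sqrt{(c/2)\log n\log\log n}\big)$\\
$2\log n-c$&$\sqrt n\exp\big(h^{-1}(e^{-c/4})\sqrt{\log n}+O(\log\log n)\big)$\\
$2\log n-\lambda/\log n$, $\lambda>8\pi^2$&$n^{1/2-\pi\sqrt{2/\lambda}+o(1)}$\\
$2\log n-\lambda/\log n$, $\lambda<8\pi^2$&$(\log n)^{O(1)}$\\
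\hline
\end{tabular}
\end{center}

\begin{corollary}[Dependence on dimension]\label{cor:mono}
Keep $n,r,s,\zeta$ the same in two instances. If $(\zeta_i')$ majorizes $(\zeta_i)$, after padding with zeros, then $\Em$ for $(\zeta_i')$ is at most $n^{o(1)}$ times $\Eo$ for $(\zeta_i)$. The same holds with planted matching in place of $(\zeta_i)$. Hence the elliptic and parabolic maximum likelihood bounds of \cite[Theorems 3.2 and 3.3]{DCK} hold for every covariance.

The factor $n^{o(1)}$ cannot be replaced by a constant. For $r=s=0$ and $\zeta=2\La$, one feature gives $\Eo\ge c$, whereas $\lceil\La\rceil$ equal features give $\Em\to0$.
\end{corollary}

\begin{corollary}[The discontinuity]\label{cor:jump}
Suppose that $\max_i\zeta_i=O(1)$ and $\eta=o(\La)$. Let $\eta\La\to\lambda\in[-\infty,\infty]$, $\sigma^2/\La\to v$ and $\log_nN\to\gamma$. Then
\[
\log_n\Eo\longrightarrow
\begin{cases}\gamma,&\lambda\le0,\\
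\max\big\{\gamma,\ \frac12-\frac\pi2\sqrt{v/\lambda}\big\},&\lambda>0.\end{cases}
\]
Thus the exponent jumps at $\eta=0$ exactly when $\gamma<1/2$, and it then jumps to $1/2$. The jump starts from exponent zero exactly when $\sum_i\zeta_i^2=o(\La)$ and $s\le n^{o(1)}$. For balanced databases with one fixed correlation $\rho$, there is a jump exactly when $\rho^2<4\sqrt5-8$.
\end{corollary}

For equal correlations, $\eta=0$ is the location predicted in \cite{KNW}.

\subsection{Reduction to a spectral problem}

Let $\eps=\La^{-3}$, let $\ell$ be the least odd integer above $\La^5$, and put $\delta=1/\ell$ and $R=20A\La$. Let $g=\log(nL)$, and let $\bar g$ be a nearest point of $\delta\mathbb Z$. A \emph{state} is a pair $(x,a)$ of a feature vector and a \emph{level} $a\in\cA=\delta\mathbb Z\cap[-R,R]$. Levels carry counting measure, and $|\cA|\lesssim1$. Define the symmetric kernels
\[
K(x,y)=\E_0\big[\sqrt{nL}\mid x,y\big],\qquad
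T((x,a),(y,a'))=\E_0\big[\sqrt{nL}\,\one\{a+a'=\bar g\}\mid x,y\big].
\]
The conditional expectations matter only for planted matching.

A \emph{barrier} is a function $f\ge0$ of the features. The state $(x,a)$ is \emph{live} if $e^a>f(x)$, and $T_f$ is the restriction of $T$ to live states. Put
\[
\cost(f)=\int f+\E_0\min\{nL,f(x)f(y)\},\qquad
\Phi^\pm=\inf\{\cost(f):\|T_f\|\le e^{\pm\eps}\}.
\]

\begin{theorem}\label{thm:barrier}
In both models, if $\zeta\ge\La$, then
\[
\Phi^++N\lesssim\Eo\le\Em\lesssim\Phi^-+N.
\]
\end{theorem}

Theorem~\ref{thm:barrier} is proved in Appendices~\ref{app:ach} and~\ref{app:con}. The other results are derived from it in Appendix~\ref{app:eval}.

\subsection{Interpretation and intuition}

Each term counts one kind of error. The term $\Ns$ counts transpositions, and $N_1$ counts users whose partner can be confused with an unmatched user. The term $N_2$ counts true pairs that can be exchanged for two unmatched users. Finally, $N_0$ is the size of a subpopulation whose features share too little information to align it internally.

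Near $\eta=0$, errors in this subpopulation require long alternating paths. The log-likelihood ratio along a path behaves like a branching random walk, with growth rate $\eta/2$ and variance $\sigma^2$ per edge. It survives in a strip of width $W$ when $\eta/2>\pi^2\sigma^2/(2W^2)$. Crossing the strip costs a factor $e^{-W/2}$, which explains the correction in Theorem~\ref{thm:main}. Levels record the position of the walk, and the barrier imposes the strip.

\section{Open questions and future work}

For databases with $-1/\La<\eta<\La/A$, our closed formula is accurate only up to $n^{o(1)}$. A proof that $\Phi^-\lesssim\Phi^++S$ would make Theorem~\ref{thm:barrier} tight up to polylogarithmic factors there as well. We have not determined the correct logarithmic powers or the leading constants.

\begin{thebibliography}{99}\small
\bibitem{BD} \'E. Brunet and B. Derrida. Shift in the velocity of a front due to a cutoff. \emph{Phys. Rev. E} 56, 1997.
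\bibitem{CKKVZ} M. Chertkov, L. Kroc, F. Krzakala, M. Vergassola and L. Zdeborov\'a. Inference in particle tracking experiments by passing messages between images. \emph{PNAS} 107, 2010.
\bibitem{CMK} D. Cullina, P. Mittal and N. Kiyavash. Fundamental limits of database alignment. \emph{ISIT}, 2018.
\bibitem{DCK19} O. E. Dai, D. Cullina and N. Kiyavash. Database alignment with Gaussian features. \emph{AISTATS}, 2019.
\bibitem{DCK20} O. E. Dai, D. Cullina and N. Kiyavash. Achievability of nearly-exact alignment for correlated Gaussian databases. \emph{ISIT}, 2020.
\bibitem{DCK} O. E. Dai, D. Cullina and N. Kiyavash. Gaussian database alignment and Gaussian planted matching. arXiv:2307.02459.
\bibitem{DWXY} J. Ding, Y. Wu, J. Xu and D. Yang. The planted matching problem: sharp threshold and infinite-order phase transition. arXiv:2103.09383.
\bibitem{Gal} R. G. Gallager. A simple derivation of the coding theorem and some applications. \emph{IEEE Trans. Inf. Theory} 11, 1965.
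\bibitem{Jan} S. Janson. \emph{Gaussian Hilbert Spaces}. Cambridge University Press, 1997.
\bibitem{KNW} D. Kunisky and J. Niles-Weed. Strong recovery of geometric planted matchings. arXiv:2107.05567.
\bibitem{LP} A. Lapidoth and C. Pfister. Two measures of dependence. arXiv:1607.02330.
\bibitem{MMX} M. Moharrami, C. Moore and J. Xu. The planted matching problem: phase transitions and exact results. arXiv:1912.08880.
\bibitem{Pre} A. Pr\'ekopa. On logarithmic concave measures and functions. \emph{Acta Sci. Math. (Szeged)} 34, 1973.
\bibitem{SO} L. R. Schwengber and R. I. Oliveira. Geometric planted matchings beyond the Gaussian model. arXiv:2403.17469.
\bibitem{SSZ} G. Semerjian, G. Sicuro and L. Zdeborov\'a. Recovery thresholds in the sparse planted matching problem. arXiv:2005.11274.
\bibitem{WWXY} H. Wang, Y. Wu, J. Xu and I. Yolou. Random graph matching in geometric models: the case of complete graphs. \emph{COLT}, 2022.
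\bibitem{WH} R. Wang and J. Hu. Shared information governs multi-view planted matching. arXiv:2611.32892.
\bibitem{WYFM} T. L. H. Wee, K. Y. Yang, Z. Fan and C. Mao. Geometric planted matchings in high dimensions: the power of multiple views. arXiv:2607.09026.
\bibitem{Yam} M. Yamazato. Unimodality of infinitely divisible distribution functions of class $L$. \emph{Ann. Probab.} 6, 1978.
\end{thebibliography}

\appendix

\section{Tilted laws}

Throughout, $\xi_i,\xi_i'$ denote independent standard Gaussians.

\subsection{Subpopulations}

Fix $\theta$, let $u_i$ be the minimizers in $\psi_0(\theta)$, and put $t_i=\tanh(\omega_i/2+u_i)$. Stationarity gives $\tanh(\omega_i/2-u_i)=\theta t_i$. Since $\rho_i=\tanh\omega_i$, it follows that $\rho_i=(1+\theta)t_i/(1+\theta t_i^2)$.

Let $Q=Q_\theta$ have independent centered Gaussian coordinates with correlations $t_i$ and both variances equal to
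\[
v_i=\frac{1-\rho_i^2}{1-\rho_it_i}\in[1-\rho_i^2,1].
\]
Its divergence from $P$ and its mutual information are
\[
D=-\tfrac12\sum_i\log(1-\theta^2t_i^2),\qquad J=-\tfrac12\sum_i\log(1-t_i^2).
\]
We have $\psi_0(\theta)=D+\theta J$ and
\begin{equation}\label{eq:DJ}
\zeta-D-J=\sum_i\log(1+\theta t_i^2).
\end{equation}
As $\theta$ goes from $0$ to $1$, the sum $D+J$ moves continuously from $\zeta$ to $\zeta_*$.

Let $\Delta=\La-D-J$ and $q=dQ_X/dP_X=\prod_iq_i$. Let $J+Y$ be the information density of $Q$, so that $\E_QY=0$. Comparing precision matrices gives $\log(dQ/dP)=D-\theta Y$. Therefore
\begin{gather}
dQ/dP_0=q(x)q(y)e^{J+Y},\qquad nL=q(x)q(y)e^{2J+\Delta+(1+\theta)Y},\label{eq:tilt}\\
\sqrt{nL\,q(x)q(y)}\,dP_0=e^{(\Delta-(1-\theta)Y)/2}\,dQ.\label{eq:conj}
\end{gather}
Under $Q$, the variances of $Y$, $\log q(x)$ and $g$ are
\begin{equation}\label{eq:var}
\sum_it_i^2,\qquad \tfrac12\sum_i(1-v_i)^2,\qquad \sum_i\rho_i^2(1+\theta^2t_i^2)\le\sigma^2.
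\end{equation}
All three are $O(\La)$. The last inequality uses $\theta t_i\le\tanh(\omega_i/2)$.

At $\theta=1$ we have $v_i=e^{-\zeta_i}$, $t_i^2=(1-v_i)/(1+v_i)$ and $\Delta=\eta$. By \eqref{eq:conj}, $K$ is unitarily equivalent to $e^{\eta/2}\Pi$, where $\Pi F(x)=\E_{Q_1}[F(y)\mid x]$. Hermite polynomials diagonalize $\Pi$, with eigenvalues $\prod_it_i^{k_i}$. Hence
\begin{equation}\label{eq:K}
\|T\|\le\|K\|=e^{\eta/2},\qquad \tr K^4=S.
\end{equation}
The inequality is Cauchy--Schwarz in the levels. For planted matching $K$ is the scalar $e^{\eta/2}$, so \eqref{eq:K} holds there too. Finally, substituting $y_i=t_ix_i+\sqrt{v_i(1-t_i^2)}\,\xi_i$ shows that, under $Q_1$,
\begin{equation}\label{eq:mart}
g=\La+\zeta+\sum_i\big(\sqrt{2w_i}\,x_i\xi_i-w_i\xi_i^2\big),\qquad w_i=1-e^{-\zeta_i}.
\end{equation}
In particular, $\E_{Q_1}[g\mid x]$ does not depend on $x$.

For $y\ge0$, let $\cD(y)$ be the minimum of $\sum_i\log\cosh(\omega_i/2-u_i)$ over $u_i\in[0,\omega_i/2]$ subject to
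\begin{equation}\label{eq:constraint}
\sum_i\log\Big(1+\frac{2\sinh^2u_i}{1+e^{\zeta_i}}\Big)\le y.
\end{equation}

\begin{lemma}\label{lem:N0}
Let $\eta>0$. Then $N_0=ne^{-\cD(\eta)}$, and $\cD(y)=D$ whenever $D+J=\zeta_*+y$. Moreover:
\begin{enumerate}
\item[(a)] $\cD(\eta-x)-\cD(\eta)\le x\zeta/\eta$ for $0<x<\eta$.
\item[(b)] If $\eta=O(1)$ and $\tau\in(0,1)$ is fixed, then $\cD(\tau\eta)-\cD(\eta)=o(\La)$.
\item[(c)] If $\eta=o(\La)$ and $\max_i\zeta_i=O(1)$, then $N_0=n^{1/2+o(1)}$.
\item[(d)] If $\eta\ge c/\La$, then $\log N_0\ge\La/2+U-o(\La)$, where $U=\frac12\sum_i(\zeta_i-2\log\La)_+$.
\end{enumerate}
\end{lemma}

\begin{proof}
The left side of \eqref{eq:constraint} equals $\sum_i\log[\cosh(\omega_i/2-u_i)\cosh(\omega_i/2+u_i)]-\zeta_*$. Thus
\[
(1-\theta)\cD(y)+\theta(\zeta_*+y)\ge\psi_0(\theta)
\]
for all $\theta$. Equality holds when $D+J=\zeta_*+y$, and at $\theta=0$ when $\zeta_*+y\ge\zeta$. This proves the first two assertions. It also shows that $\cD$ is convex on $(0,\infty)$, which gives (a) because $0\le\cD\le\zeta$.

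Let $u$ be optimal for $\eta=o(\La)$ and fix $b>0$. Replacing $u_i$ by $(u_i-b)_+$ raises the objective by at most $\sum_i\min(u_i,b)\tanh(\omega_i/2)$. For fixed $B$, the coordinates with $\zeta_i>B$ contribute at most $b\zeta/B$. The others satisfy $\sum u_i^2=O_B(\eta)$, and contribute $O_B(\sqrt{\eta\zeta})$ because $\tanh^2(\omega_i/2)\le\zeta_i$. The increase is therefore $o(\La)$.

For (c), a large $b$ sends $u$ to zero, where the objective is $\zeta_*/2$. For (b), the inequality $\sinh(u-b)\le e^{-b}\sinh u$ shows that the new left side of \eqref{eq:constraint} is at most $e^{-2b}(e^\eta-1)$. This is at most $\tau\eta$ for large $b$.

For (d), take $u_i=\frac12(\zeta_i-2\log\La)_+$. Only $O(\La/\log\La)$ of these are nonzero. Each contributes at most $\La^{-2}$ to \eqref{eq:constraint} and lowers the objective, from its value $\zeta_*/2\le\La/2$ at zero, by at least $u_i-\log2$.
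\end{proof}

\subsection{Unmatched users}

Put $G_\theta(x)=\E_0[L^{1/(1+\theta)}\mid x]^{1+\theta}\le1$. Gaussian integration gives, in both models,
\begin{equation}\label{eq:gal}
\int G_\theta=e^{-\psi_1(\theta)},\qquad \E_0L^{1-\theta}=e^{-\psi_2(\theta)},\qquad \E_0L^{3/2}\le e^\zeta.
\end{equation}
For databases, under the law proportional to $L^{1-\theta}P_0$,
\begin{equation}\label{eq:chernoff}
\log L=\zeta+\sum_i\frac{\rho_i}2\Big(\frac{\xi_i^2}{1+\theta\rho_i}-\frac{\xi_i'^2}{1-\theta\rho_i}\Big).
\end{equation}

\section{Achievability proof}\label{app:ach}

Fix $f$ with $\|T_f\|\le e^{-\eps}$. We show that $\Em\lesssim\cost(f)+S+N_1+N_2$. Let $M'$ be a sample from the posterior. Given the data, $M$ and $M'$ are independent and identically distributed.

\subsection{Exceptional edges and feasible paths}

Let $\theta$ attain $N_1$ and put $\vartheta=s^{1+\theta}G_\theta$. Call an edge \emph{exceptional} if $g>R/2-1$ or $L<\max\{\vartheta(x),\vartheta(y)\}$. By Markov's inequality and \eqref{eq:gal}, the expected number of exceptional edges in $M$ is at most $S+2N_1$. The function $k_1(x)=\E_0[\sqrt{nL}\,\one\{L\ge\vartheta(x)\}\mid x]$ satisfies
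\begin{equation}\label{eq:end}
s\|k_1\|^2\le N_1,
\end{equation}
because, for $s\ge1$, we have $\sqrt L\le L^{1/(1+\theta)}\vartheta^{1/2-1/(1+\theta)}$ on $\{L\ge\vartheta\}$.

Let $b(x)$ be the least point of $\delta\mathbb Z$ that exceeds $\log f(x)$ and is at least $-R/2$. Then $\bar f=e^b\le2(f+e^{-R/2})$ satisfies $\cost(\bar f)\le C(\cost(f)+S)$.

Consider a path of nonexceptional edges with features $x_0,\dots,x_k$. Call it \emph{feasible} if there are $a_j\in\delta\mathbb Z$ with $a_j\ge b(x_j)$ and $a_{j-1}+a_j=\bar g_j$. For $k\ge1$ these labels are automatically live levels in $\cA$. The integral of $\prod_j\sqrt{nL_j}$ over feasible paths with given end features is thus at most
\[
\bar T_k(x,y)=\sum_{a,a'}T_f^k((x,a),(y,a')),\qquad\text{and}\qquad \|\bar T_k\|\le|\cA|e^{-\eps k}.
\]
We set $\bar T_0=I$.

The label $a_0$ determines all the others. Even positions impose lower bounds on it and odd positions impose upper bounds. So a minimal infeasible path has odd length and satisfies
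\begin{equation}\label{eq:infeasible}
\bar g_1-\bar g_2+\dots+\bar g_k<b(x_0)+b(x_k).
\end{equation}

\subsection{Witnesses}

A path or even cycle has two \emph{phases}, namely its two sets of alternate edges. The weight of a phase is the product of $nL_e$ over its edges, times a factor for each uncovered end vertex. A \emph{witness} for a matching $m$ is one of the following objects. In (ii)--(v) all edges are nonexceptional and lie alternately in and out of $m$.
\begin{enumerate}
\item[(i)] An exceptional edge of $m$.
\item[(ii)] A minimal infeasible path with at most $\ell$ edges and both end edges in $m$.
\item[(iii)] A cycle with at most $\ell$ edges, all of whose subpaths are feasible.
\item[(iv)] A feasible path with between $1$ and $\ell$ edges whose uncovered ends are unmatched in $m$. The end factor is $r$ in $\mathcal U$ and $s$ in $\mathcal V$.
\item[(v)] A feasible path with exactly $\ell-1$ edges. The end factor is $n+s$.
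\end{enumerate}
In (iii)--(v) we also require that the phase of $m$ has weight at most that of the other phase.

Two witnesses are \emph{separated} if they share no vertex and no edge of $m$ joins them. Let $\kappa(m)$ be the largest number of pairwise separated witnesses. A component of $m\sd m'$ with at most $\ell$ edges contains a witness for $m$ or for $m'$. A component with $k>\ell$ edges contains at least $k/(3\ell)$ paths of length $\ell-1$ at mutual distance at least two, and each of them contains such a witness. Hence
\begin{equation}\label{eq:witness}
|m\sd m'|\le3\ell\,(\kappa(m)+\kappa(m')).
\end{equation}

We now count the witnesses for $M$ in expectation. Each true edge contributes at most $n$ choices and the density $L$. Single edges of type (ii) have $nL\le\bar f(x)\bar f(y)$ and contribute at most $\cost(\bar f)$. By \eqref{eq:infeasible} and minimality, longer paths of type (ii) contribute, for each length $k$, at most
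\[
C\big\langle\bar f^{1/2},\bar T_1\bar T_{k-1}\bar f^{1/2}\big\rangle\lesssim\cost(\bar f).
\]

For the other types, let $w\le w'$ be the two phase weights. The expected count is at most the $\E_0$-integral of $w\le\sqrt{ww'}$. For each length $k$ this gives, up to constants,
\begin{align*}
\text{type (iii):}\quad&\tr(K^4\bar T_{k-4})\le|\cA|S,\\
\text{type (iv), }k\ge2:\quad&s\langle k_1,\bar T_{k-2}k_1\rangle\le|\cA|N_1,\\
\text{type (v):}\quad&(n+s)|\cA|e^{-\eps(\ell-1)}\le S,
\end{align*}
by \eqref{eq:K} and \eqref{eq:end}. Let $\nu_1$ be the expected number of single edges of type (iv), and $\nu_0$ that of all other witnesses. Then
\[
\nu_0\lesssim\cost(f)+S+N_1,\qquad \nu_1\le2\E_0\min\{nL,rs\}\le2\min_\theta z_\theta.
\]

Given $M$, separated witnesses occur independently. By \eqref{eq:witness} and the symmetry between $M$ and $M'$,
\begin{equation}\label{eq:tail}
\Pr[|M\sd M'|\ge6\ell k]\le\frac{2(\nu_0+\nu_1)^k}{k!}\le2e^{-k}
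\qquad\text{for }k\ge j:=\lceil\La^2(1+\nu_0+\nu_1)\rceil.
\end{equation}

\subsection{Maximum likelihood estimation}

Except with probability $4e^{-j}$, half of the posterior mass lies within distance $6\ell j$ of $M$. This ball contains at most $e^{C\La\ell j}$ matchings, so the posterior mode $\hat M$ then has mass at least $\frac12e^{-C\La\ell j}$. For $k=\lceil\La^2\rceil\ell j$, \eqref{eq:tail} gives
\[
\Pr[|M\sd\hat M|\ge6\ell k]\le4e^{-j}+2e^{C\La\ell j}\Pr[|M\sd M'|\ge6\ell k]\le8e^{-\La^2}.
\]

Let $p$ be the probability that some edge between two unmatched users has likelihood ratio at least $\min_{e\in M}L_e$. Suppose that $M\ne M'$ and neither has a witness of the kind counted by $\nu_0$. Then every component of $M\sd M'$ is a single edge, and the event defining $p$ holds for $M$ or for $M'$. Thus
\[
\Pr[\hat M\ne M]\le\Pr[M'\ne M]\le2\nu_0+2p.
\]

If $r=0$ then $p=\nu_1=0$. Otherwise, by \eqref{eq:gal},
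\[
nP(L\le x)\le nx^\theta e^{-\psi_2(\theta)},\qquad rsP_0(L\ge x)\le rsx^{\theta-1}e^{-\psi_2(\theta)}.
\]
For $\theta\ge1/2$, a union bound over the $rs$ edges gives
\[
p\le rs\,\E_0\big(nL^\theta e^{-\psi_2(\theta)}\big)^{(1-\theta)/\theta}=z_\theta^{1/\theta}.
\]
For $\theta\le1/2$, a union bound over the true edges similarly gives $p\le z_\theta^{1/(1-\theta)}$. Altogether,
\[
\Em\lesssim(1+\nu_0+\nu_1)\min\{1,\nu_0+p\}+ne^{-\La^2}.
\]
If $\min_\theta z_\theta\ge1$, then $1+\nu_1\le3N_2$. Otherwise $\nu_1\le2$ and $p\le N_2$. In both cases $\Em\lesssim\nu_0+N_2+S$. \qed

\section{Converse proofs}\label{app:con}

The lower bound of Theorem~\ref{thm:barrier} follows from Lemmas~\ref{lem:N} and~\ref{lem:Phi}.

\subsection{Three tools}

Revealing the unmatched users leaves a balanced instance. Let $\cH$ be the conditional entropy of $M$ in that instance. Subadditivity over the $n^2$ edges and concavity of the binary entropy show that an estimator with risk $x$ satisfies $\cH\le x\log(en^2/x)$. Therefore
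\begin{equation}\label{eq:fano}
\cH\le1+2\La\Eo.
\end{equation}

\begin{lemma}\label{lem:sub}
For $f,f'\ge0$, we have $\E_0\min\{nL,f(x)f'(y)\}\le2\int f+2\int f'+4\La\Eo$.
\end{lemma}

\begin{proof}
Let $m$ be the left side, $F=\int f$ and $F'=\int f'$. Assume $m>2(F+F')$. Then $m\le FF'\le m^2/16$, so $m\ge16$.

Mark each true pair with probability $\min\{1,ff'/(nL)\}$ and reveal the unmarked pairs. The number $k$ of marked pairs has mean $m$. These pairs are independent and uniformly matched. Their law has density at most $FF'/m$ with respect to the product law $ff'P_0/(FF')$. The data thus carry at most $k\log(FF'/m)$ nats about their matching. By Jensen's inequality,
\[
\cH\ge\E\log k!-m\log(FF'/m)\ge m\log\frac{m^2}{eFF'}\ge m.
\]
Now apply \eqref{eq:fano}.
\end{proof}

A \emph{move} replaces some edges of $M$ by equally many others, and produces a different matching whose likelihood is at least $e^{-4}$ times that of $M$.

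\begin{lemma}\label{lem:move}
If $k$ is the size of a family of vertex-disjoint moves, chosen as a function of $M$ and the data, then $\Eo\ge c\,\E k$.
\end{lemma}

\begin{proof}
Consider the matchings that agree with $M$ at every vertex of a given move. Applying the move maps this set injectively into its complement, so its posterior mass is at most $1/(1+e^{-4})$. Each edge of $M\sd M'$ meets at most two moves of the family. Hence $c\,\E k\le\E|M\sd M'|$. The triangle inequality bounds the right side by $2\Eo$.
\end{proof}

Finally, suppose that a random family of vertex sets has $X$ members and $X'$ ordered intersecting pairs, including the diagonal. By Tur\'an's theorem it contains $X^2/X'$ disjoint members. By Cauchy--Schwarz, the largest number $\alpha$ of disjoint members satisfies
\begin{equation}\label{eq:turan}
\E\alpha\ge(\E X)^2/\E X'.
\end{equation}

\subsection{Subpopulations and short moves}

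In this subsection we treat databases. Planted matching follows by Section~\ref{sec:pm}.

Apply Lemma~\ref{lem:sub} with $f=f'=e^{J+\Delta/2}q$. By \eqref{eq:tilt} and Lemma~\ref{lem:quad}(b), the event $|Y|\le1$ contributes at least $ce^{J+\Delta}/\sqrt\La$ to the left side. Consequently,
\begin{equation}\label{eq:bulk}
\Eo\gtrsim ne^{-D}\qquad\text{for every $\theta$ with }\Delta\ge2\log\La.
\end{equation}

\begin{lemma}\label{lem:N}
$\Eo\gtrsim N$.
\end{lemma}

\begin{proof}
\textbf{Transpositions.} Let $V=\sum_i\rho_i^2$ and $y=\zeta-\La+2\log\La$. If $y\le0$, use \eqref{eq:bulk} with $\theta=0$.

Suppose $0<y\le V/5$. At $\theta=1/2$ we have $t_i\ge2\rho_i/3$, so \eqref{eq:DJ} is at least $V\log(11/9)\ge V/5$. Choose $\theta\le1/2$ at which \eqref{eq:DJ} equals $y$. Then $\Delta=2\log\La$, and $D\le y$ because $(1+\theta t^2)^2(1-\theta^2t^2)\ge1$. So \eqref{eq:bulk} gives $\Eo\gtrsim S$.

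Suppose $y>V/5$. For two true pairs let $Z=\log(L_{12}L_{21}/(L_{11}L_{22}))$, and tilt their law by $e^{\zeta+Z/2}$. The normalized sums of the two pairs keep the law $P$, and the normalized differences become independent $\mathcal N(0,1-\rho_i^2)$ variables. Under this probability law $Z=-2\sum_i\rho_i\xi_i\xi_i'$, so $|Z|\le1$ has probability at least $c/(1+\sqrt V)$.

The log-density $F$ of one tilted pair relative to $P$ is distributed as
\[
\sum_i\Big[-\tfrac12\log(1-\rho_i^2/4)+\tfrac{\rho_i}4(\xi_i^2-\xi_i'^2)\Big].
\]
Since $-\frac12\log(1-x/4)\le0.15x$ on $[0,1]$, we get $\E e^{F/3}\le e^{V/15}$. Thus $F>V/5+x$ has probability at most $e^{-x/3}$.

Retain the transpositions with $|Z|\le1$ for which both pairs have $F\le V/5+3\log(1+\sqrt V)+C$. In the original model their expected number is at least $cS/(1+\sqrt V)$. Given one of them, the expected number of others that meet it is at most $Cne^{V/5-\zeta}(1+\sqrt V)^3$. By \eqref{eq:turan} and Lemma~\ref{lem:move},
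\begin{equation}\label{eq:swap}
\Eo\ge\frac{cS}{(1+\sqrt V)^4\,(1+ne^{V/5-\zeta})}\gtrsim S.
\end{equation}

\textbf{One unmatched user.} Let $s\ge1$ and let $\theta$ attain $N_1$. Define
\[
Z=\frac{\log(L/G_\theta(x))}{1+\theta},\qquad d\tilde Q=e^{\psi_1(\theta)+Z}G_\theta(x)\,dP_0.
\]
Then $dP/d\tilde Q=e^{\theta Z-\psi_1(\theta)}$, and differentiation gives $k:=\E_{\tilde Q}Z=\psi_1'(\theta)\ge0$. The optimality of $\theta$, including at the endpoints, gives
\[
N_1=m\min\{1,se^{-k}\},\qquad m=ne^{\theta k-\psi_1(\theta)}.
\]
Under $\tilde Q$ we have $y_i=c_ix_i+d_i\xi_i$, where $\Var x_i\le1$ and $c_i^2,\,1-d_i^2\in[0,\rho_i^2]$. Up to a constant, $Z=\frac12\sum_i(y_i^2-\xi_i^2)$, so $\Var Z=O(\La)$. The set $\cB=\{|Z-k|\le1\}$ therefore has $\tilde Q(\cB)\approx1$ and $nP(\cB)\approx m$.

On $\cB$ we have $nL\le e^kf(x)$, where $f=ne^{2+\theta k}G_\theta$ has integral $e^2m$. Let $\nu(y)=\int nL\one_\cB\,dx$, and let $\Gamma$ be a large power of $\La$. Suppose that half of the $P$-mass of $\cB$ has $\nu(y)>\Gamma^2e^k$. On that part $nL\le f\nu/\Gamma^2$, so Lemma~\ref{lem:sub} with $f/\Gamma$ and $\nu/\Gamma$ gives $\Eo\gtrsim m\ge N_1$.

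Otherwise the remaining part $\cB'$ has $\tilde Q(\cB')\approx1$. Fix $s'=\min\{s,\lceil e^k\rceil\}$ unmatched users. Consider the moves that replace a true pair $(x,y)\in\cB'$ by $(x,y')\in\cB'$, where $y'$ belongs to one of these users. Their expected number is at least
\[
c\,ms'e^{-k}\,\E_{\tilde Q}\big[\tilde Q(\cB'\mid x)^2\big]\gtrsim N_1.
\]
Given one such move, at most $s'e^{1-k}=O(1)$ others share its true pair in expectation, and at most $e^{5-k}\nu(y')\lesssim1$ share its unmatched user. Apply \eqref{eq:turan} and Lemma~\ref{lem:move}.

\textbf{Two unmatched users.} Let $r\ge1$. With $t=\psi_2'(\theta)$, put
\[
a=ne^{\theta t-\psi_2(\theta)},\qquad b=rse^{-(1-\theta)t-\psi_2(\theta)},\qquad\text{so that}\quad z_\theta=a^{1-\theta}b^\theta.
\]
As $\theta$ increases, $a$ decreases from $n$ and $b$ increases to $rs$. If some $\theta$ has $a,b\ge1$, choose $\theta$ to maximize $\min\{a,b\}$. Then $\min\{a,b,ab\}=z_\theta$. Otherwise $\{a\le1,b\le1\}$ is an interval, with $a=1$ at its left end and $b=1$ at its right end. Its point nearest to $1/2$ has $ab=z_\theta^{1/\max(\theta,1-\theta)}$. In either case
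\[
\min\{a,b,ab\}\ge N_2.
\]

For this $\theta$ we have $e^t\ge a/n\ge e^{-2\zeta}/n$. Hence $\sum_i\theta\rho_i^2/(1-\theta^2\rho_i^2)=\zeta-t=O(\La)$, and the variance in \eqref{eq:chernoff} is $O(\La^2)$. By Lemma~\ref{lem:quad}(b), the set $\cB=\{|\log L-t|\le1\}$ has $nP(\cB)\approx a$ and $rsP_0(\cB)\approx b$.

Call $x$ heavy if $sP_0(\cB\mid x)\ge1$. If $(x,y)\in\cB$ and $x$ is heavy, then for every $\theta'\in[0,1]$,
\[
1\le\Big(s\int\big(e^2L(x,y')/L(x,y)\big)^{1/(1+\theta')}dy'\Big)^{\theta'}.
\]
Integrating against $nP$ gives $nP(\cB,\ x\text{ heavy})\le eN_1$. So if half of the $P$-mass of $\cB$ has a heavy endpoint, symmetry gives $N_2\le a\lesssim N_1\lesssim\Eo$.

Otherwise, consider the edges in $\cB$ between unmatched users that have no heavy endpoint. Their expected number is some $b'\approx b$, and each meets at most two others in conditional expectation. The largest number $X_1$ of disjoint ones satisfies $\E X_1\ge b'/3$ and $\E X_1^2\le b'^2+3b'$. By the Paley--Zygmund inequality, $X_1\gtrsim\max\{1,b\}$ with probability $\gtrsim\min\{1,b\}$. The number $X_2$ of true edges in $\cB$ is binomial and independent of $X_1$, and satisfies the same bound with $a$ in place of $b$. Pairing these edges gives $\min\{X_1,X_2\}$ disjoint moves. Hence $\Eo\gtrsim\min\{a,b,ab\}\ge N_2$.
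\end{proof}

\subsection{Long paths}

\begin{lemma}\label{lem:Phi}
In both models, $\Phi^+\lesssim\Eo+S$.
\end{lemma}

\begin{proof}
We may assume $r=s=0$. We construct a barrier together with a stationary measure on paths, and show that the mass of this measure forces posterior entropy.

\textbf{A maximal flow.} A \emph{flow} is a bounded symmetric function $F\ge0$ on pairs of states such that
\[
F(z,z')\le e^{-\eps}\phi(z)T(z,z')\phi(z'),\qquad\text{where }\phi(z)^2=\int F(z,z')\,dz'.
\]
By Cauchy--Schwarz, a sum of flows is a flow. Starting from zero, keep adding flows subject to $\phi(x,a)^2\le e^a$, each time taking at least half of the supremum of the available masses. The increasing limit is a flow $F$ to which no nonzero flow can be added.

The restriction of $T$ to $\{\phi(x,a)^2\le e^a/2\}$ has norm at most $e^\eps$. Indeed, its kernel is bounded, so its norm $\lambda$ has a bounded nonnegative eigenfunction $\chi$. If $\lambda>e^\eps$, a small multiple of $\chi(z)T(z,z')\chi(z')$ could be added to $F$.

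Put $m=\int F$ and $f(x)=2\sum_a\phi(x,a)^2$. Every live state has $\phi^2\le e^a/2$, so $\|T_f\|\le e^\eps$. By Lemma~\ref{lem:sub},
\[
\Phi^+\le\cost(f)\le10m+4\La\Eo.
\]
It remains to prove $m\lesssim\Eo+S$. We may assume $m>0$. Then $T\phi\ge e^\eps\phi$, so $S\ge1$ by \eqref{eq:K}.

\textbf{Random routes.} Let $p(z,z')=F(z,z')/(\phi(z)T(z,z')\phi(z'))\le e^{-\eps}$, with $0/0=0$, and let $\tilde T=pT$ pointwise. Then $\tilde T\phi=\phi$, and Lemma~\ref{lem:schur} gives $\|\tilde T\|\le1$. The measure
\begin{equation}\label{eq:pathmeasure}
\phi(z_0)\tilde T(z_0,z_1)\cdots\tilde T(z_{\ell-1},z_\ell)\phi(z_\ell)
\end{equation}
has mass $m$, and all its marginals equal $\phi^2$. Put $\Gamma=8\ell|\cA|$ and call $(x,a)$ \emph{usable} if $e^a\ge f(x)/\Gamma$. Since $\phi^2\le e^a$, the unusable states have $\phi^2$-mass at most $2m|\cA|/\Gamma$. So sequences of usable states carry at least half of \eqref{eq:pathmeasure}.

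Give every edge and vertex an independent uniform mark in $[0,1]$. An $M$-alternating path with a level at each vertex is \emph{open} if its states are usable and each edge has $a+a'=\bar g$ and mark at most $p(z,z')$. A \emph{route} is an open path with $\ell$ edges that starts in $\mathcal V$, begins and ends with true edges, and has marks at most $\phi(x,a)e^{-a/2}$ at its two end vertices.

Along an open path with $k\le\ell$ edges the levels telescope, and the total rounding error is at most one. Hence
\begin{equation}\label{eq:telescope}
\prod_{e\text{ true}}nL_e\asymp e^{(\pm a_0\pm a_k)/2}\prod_e\sqrt{nL_e},
\end{equation}
where an end has the sign $+$ if its edge is true and $-$ otherwise. There are $(1-o(1))n^j$ ordered choices of $j\le\ell$ true pairs. By \eqref{eq:pathmeasure} and \eqref{eq:telescope}, the expected number of routes is $\asymp m$.

\textbf{Removing short cycles.} An \emph{ear} of a route is an open path with at most $\ell$ edges and false end edges, whose two ends lie on the route and which shares no other vertex and no edge with it. The levels of an ear need not agree with those of the route.

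Now write $\bar T_k(x,y)=\sum_{a,a'}\tilde T^k((x,a),(y,a'))$ and $\bar T_0=I$. We have $\|\bar T_k\|\le|\cA|$. As kernels, $\bar T_{j+k}\le\bar T_j\bar T_k$ and $\bar T_1\le|\cA|K$.

Fix the length $k$ of an ear and the positions of its ends, at distance $j$ on the route. The two outer parts of the route integrate to factors $\phi\le\sqrt f$. By \eqref{eq:telescope}, each end of the ear contributes $e^{-a/2}\le\sqrt{\Gamma/f}$. Thus the expected number of such pairs of a route and an ear is at most $C\Gamma\tr(\bar T_j\bar T_k)$.

Both $j$ and $k$ are odd, and $j+k\ge4$. If $k\ge3$, then
\[
\tr(\bar T_j\bar T_k)\le|\cA|^4\tr(K^4\bar T_{k-3}\bar T_{j-1})\le|\cA|^6S,
\]
and the case $j\ge3$ is symmetric. Summing over lengths and positions, the expected number of routes with an ear is $\lesssim S$. So either $m\lesssim S$ and we are done, or the expected number of routes without ears is at least $cm$.

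\textbf{Disjoint routes.} Let $\Gamma_1$ be a route without ears and let $\Gamma_2$ be a route that meets it. Then $\Gamma_2$ consists of one segment of $\Gamma_1$ and two disjoint, possibly empty, tails outside it. There are at most $\ell^3|\cA|$ choices for the segment, its position in $\Gamma_2$, and its levels in $\Gamma_2$.

To count pairs of this shape, condition only on the features and marks of $\Gamma_1$ and the weights of its edges. A nonempty tail uses new true pairs. It starts with a false edge at some state $(x,a)$ and ends with a true edge. By \eqref{eq:telescope}, the expected number of such tails of length $k$ is at most
\[
Ce^{-a/2}\,\tilde T^k\phi(x,a)=Ce^{-a/2}\phi(x,a)\le C.
\]
The expected number of intersecting pairs of routes without ears is therefore $\lesssim m$. By \eqref{eq:turan}, the largest number $\alpha$ of disjoint routes has $\E\alpha\gtrsim m$.

\textbf{From routes to entropy.} For a matching $m'$ of any size, let $w(m')=\prod_{e\in m'}nL_e$. Let $Z_j$ be the total weight of matchings with $j$ edges, and $Z=\sum_jZ_j$. The data have density $Z_n/\E_0Z_n$ relative to the null law. Hence
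\[
\E\frac Z{Z_n}=\sum_{k=0}^n\frac{\E_0Z_{n-k}}{\E_0Z_n}=\sum_{k=0}^n\frac{\binom nk}{k!\,n^k}\le e.
\]
Since $\cH=\E\log(Z_n/w(M))$, we obtain $\E\log(Z/w(M))\le\cH+1$.

Now define
\[
Z'=\sum_{m'}w(m')\prod_{e\in m'\sd M}e^\eps\,\one\{\text{the mark of $e$ is at most }e^{-\eps}\}.
\]
Its mean over the marks is $Z$. Switching $M$ along a route multiplies $w$ by at least $e^{-2R-1}$, and gains a factor $e^{\eps\ell}$ in $Z'$. As $\eps\ell\ge2R+2$, switching along $\alpha$ disjoint routes shows that $Z'\ge e^\alpha w(M)$. Jensen's inequality and \eqref{eq:fano} give
\[
m\lesssim\E\alpha\le\cH+1\le2+2\La\Eo\lesssim S+\Eo.\qedhere
\]
\end{proof}

\section{Evaluation of the barrier cost}\label{app:eval}

\subsection{Bounds for databases}

\begin{lemma}\label{lem:up}
If $\zeta\ge\La$ and $\eta\ge1/\La$, then $\Phi^-\le CN_0$.
\end{lemma}

\begin{proof}
Choose $\theta$ with $\Delta=0$, so that $N_0=e^J$. Since $\La=\psi_0(\theta)+(1-\theta)J\le\zeta_*+(1-\theta)\zeta$, we have $1-\theta\ge\eta/\zeta$. Take $f=e^{J+1}q$. By \eqref{eq:tilt}, an edge between live states has $Y\ge1/2$. So \eqref{eq:conj} and Cauchy--Schwarz give $\|T_f\|\le e^{-(1-\theta)/4}\le e^{-\eps}$. Also by \eqref{eq:tilt},
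\[
\cost(f)=e^{J+1}+\E_Q\big[e^{J-Y}\min\{e^{(1+\theta)Y},e^2\}\big]\le Ce^J.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:low}
Fix $\tau\in(0,1)$, and let $\theta$ satisfy $c/\La\le\Delta\le1$. Then
\[
\log(1+\Phi^+)\ge J-\frac{\pi\sigma}{2\sqrt{(1-\tau)\Delta}}-o(\La).
\]
\end{lemma}

\begin{proof}
Put $t=\La^{3/4}$, $\kappa=\min\{\La^{-4/5},\sqrt{(1-\tau)\Delta}/\sigma\}$ and $b=\pi/(2\kappa)$. We may assume $b\le\La$, since otherwise the claim is trivial. It suffices to show that $\int f\le e^{J-b-2t}$ implies $\|T_f\|>e^\eps$.

By \eqref{eq:tilt} and $0\le\E_Q\log q\le D$,
\[
a_*:=\tfrac12\E_Qg=J+\Delta/2+\E_Q\log q\in[0,\La].
\]
The set $B=\{f\ge e^{a_*-b}\}$ has $P_X(B)\le\exp(-\E_Q\log q-2t)$. Hence $Q_X(B)\le e^{-t}+Q(\log q>\E_Q\log q+t)$. By \eqref{eq:var} and Lemma~\ref{lem:quad}(a), the event
\[
\mathcal G=\{x,y\notin B,\ |g-2a_*|\le t\}
\]
has $Q$-probability $1-\La^{-\omega(1)}$.

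Let $\chi(u)=\cos(\kappa u)\one\{|u|\le b\}$. Since $\|\chi(\cdot+y)-\chi\|_2\le|y|\,\|\chi'\|_2=\kappa|y|\,\|\chi\|_2$, we have
\begin{equation}\label{eq:auto}
\int\chi(u)\chi(y-u)\,du\ge(1-\kappa^2y^2/2)\,\|\chi\|_2^2.
\end{equation}
The function $\sqrt{q(x)}\,\one\{x\notin B\}\chi(a-a_*)$ is supported on live states. By \eqref{eq:conj}, \eqref{eq:auto} and approximation of the integrals by lattice sums, its Rayleigh quotient is at least
\[
\E_Q\Big[e^{(\Delta-(1-\theta)Y)/2}\big(1-\kappa^2(g-2a_*)^2/2-O(\delta)\big)\one_{\mathcal G}\Big].
\]
Note that $\kappa t\to0$ and $\E_QY=0$. By Jensen's inequality conditional on $\mathcal G$, and by \eqref{eq:var}, the logarithm of this quantity is at least
\[
\Delta/2-(1+o(1))\kappa^2\sigma^2/2-O(\delta)>\eps.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:window}
Suppose that $\sigma^2\asymp\La$ and $|\eta|\le\bar\eta\asymp1/\La$. With $U$ as in Lemma~\ref{lem:N0},
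\[
\Phi^-\le C+\exp\Big(\frac\La2+U-\frac{\pi\sigma}{2\sqrt{\bar\eta}}+o(\La)\Big).
\]
\end{lemma}

\begin{proof}
\textbf{The barrier.} Use $Q=Q_1$. By \eqref{eq:mart}, the conditional mean and variance of $g$ given $x$ are
\[
2a_*:=\La+\sum_i(\zeta_i-w_i),\qquad V(x)=2\sum_iw_i(x_i^2+w_i),
\]
and $\E_QV=\sigma^2$. Call coordinate $i$ \emph{slow} if $v_i<\La^{-1/2}$, and \emph{fast} otherwise. The number of slow coordinates is $d_0=O(\La/\log\La)$. Put $\bar v_i=\max\{v_i,\La^{-2}\}$. Let $\Omega$ be the set of $x$ with
\[
\sum_{\rm fast}\log q_i(x_i)\ge\tfrac12\sum_{\rm fast}(\zeta_i-w_i)-\La^{3/4}
\qquad\text{and}\qquad
\sum_{\rm slow}x_i^2/\bar v_i\le\La\log\La.
\]
Here $\E_Q\log q_i=(\zeta_i-w_i)/2$. Apply Markov's inequality to $\prod_{\rm fast}q_i$, and Chernoff's bound with parameter $(\log\La)^{-2}$ to the slow sum. This gives
\[
a_*+\log P_X(\Omega)\le\frac\La2+\frac12\sum_{\rm slow}(\zeta_i+\log\bar v_i)+o(\La)=\frac\La2+U+o(\La).
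\]

Fix $\tau>0$ and $u_0\in(0,\pi/2)$, and define $\kappa>0$ by $\kappa^2\sigma^2=(1+\tau)\bar\eta$. Choose a constant $C_1$ with $P_X(V>C_1\La)\le e^{-R}$, which is possible because $\int e^{V/8}\le e^{O(\La)}$. Take
\[
f=e^{a_*-u_0/\kappa+1}\,\one_\Omega+e^R\,\one\{V>C_1\La\}.
\]
Since $\min\{nL,f(x)f(y)\}\le\sqrt{nLf(x)f(y)}$, we have $\cost(f)\le(1+\|K\|)\int f$. Once we prove $\|T_f\|\le e^{-\eps}$, the lemma follows by letting $\tau\downarrow0$ and $u_0\uparrow\pi/2$.

\textbf{Where an eigenfunction lives.} Suppose $\|T_f\|>e^{-\eps}$. By \eqref{eq:conj}, there is $\phi\ge0$ supported on live states such that $\E_Q\sum_a\phi(x,a)^2=1$ and
\begin{equation}\label{eq:eigen}
\E_Q\sum_a\phi(x,a)\phi(y,\bar g-a)\ge e^{-\eps-\bar\eta/2}.
\end{equation}
Let $\varphi(x)^2=\sum_a\phi(x,a)^2$ and $\nu=\varphi^2Q_X$. By Cauchy--Schwarz,
\begin{equation}\label{eq:gap}
\langle\varphi,\Pi\varphi\rangle\ge1-O(1/\La).
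\end{equation}
Fast coordinates have $1-t_i\ge c\La^{-1/2}$. So \eqref{eq:gap} shows that $\varphi$ is within $o(1)$ in $L^2(Q_X)$ of a function of the slow coordinates. An event on the fast coordinates with $Q_X$-probability $o(1)$ thus has $\nu$-probability $o(1)$. By Chebyshev's inequality, the first condition of $\Omega$ and the bound $V(x)\ge\sigma^2-\La^{3/4}$ hold with $\nu$-probability $1-o(1)$. For the latter we also use $\sum_{\rm slow}w_iv_i=O(\sqrt\La)$.

For the slow coordinates, let $F(x)=\exp\sum_{\rm slow}b_ix_i^2/v_i$, where $b_i=\La^{-2}/(8\bar v_i)\le1/8$. With $p_i=1-t_i^2\in[v_i,2v_i]$, Gaussian integration gives
\[
\frac{\Pi F}F=\prod_{\rm slow}(1-2b_ip_i)^{-1/2}\exp\Big(-\frac{b_ip_i(1-2b_i)x_i^2}{(1-2b_ip_i)v_i}\Big)
\le\exp\Big(\frac1{\La^2}\Big[d_0-\frac1{16}\sum_{\rm slow}\frac{x_i^2}{\bar v_i}\Big]\Big).
\]
By Lemma~\ref{lem:schur} and \eqref{eq:gap}, the $\nu$-mean of this function is at least $1-O(1/\La)$. So the second condition of $\Omega$ fails with $\nu$-probability $O(1/\log\La)$, and $\nu(\Omega^c)=o(1)$.

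Also, \eqref{eq:gap} says that $\E_Q(\varphi(x)-\varphi(y))^2=O(1/\La)$. Therefore $\int Q(y\notin\Omega\mid x)\,d\nu=o(1)$. Take $\chi$ and $c_0$ from Lemma~\ref{lem:cos}, and call $x$ \emph{good} if
\[
x\in\Omega,\qquad Q(y\notin\Omega\mid x)\le c_0/4,\qquad V(x)\ge\sigma^2-\La^{3/4}.
\]
We have shown that $x$ is good with $\nu$-probability $1-o(1)$.

\textbf{The Schur test.} Apply Lemma~\ref{lem:schur} on live states with the test function $\chi(\kappa(a-a_*))$. Write $u=\kappa(a-a_*)$ and $\xi=\kappa(g-2a_*)$. The ratio at $(x,a)$ is
\[
\frac{\E_Q\big[\chi(\xi-u)\,\one\{(y,\bar g-a)\text{ is live}\}\bigm|x\big]}{\chi(u)}+O(\delta).
\]
At every live state, $\xi$ is conditionally centered with variance $\kappa^2V(x)=O(\bar\eta)$. By Lemma~\ref{lem:cos}, the ratio is at most $1+O(\bar\eta)$.

If $x$ is good, then $u\ge-u_0$, and a live successor with $y\in\Omega$ has $\xi-u\ge-u_0$. The same lemma then bounds the ratio by $1-(1+\tau-o(1))\bar\eta/2$. Averaging, the left side of \eqref{eq:eigen} is at most $1-(1+\tau-o(1))\bar\eta/2$. This is a contradiction, since $\eps=o(\bar\eta)$.
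\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

By Section~\ref{sec:pm}, it suffices to treat databases. The risks and all terms of the formula are $O(n)$. So Lemma~\ref{lem:N} settles the case $\zeta\le\La$, and we may use Theorem~\ref{thm:barrier}.

If $\eta\le-2\eps$, then $f=0$ gives $\Phi^-=0$ by \eqref{eq:K}. If $\eta\ge\La/A$, Lemma~\ref{lem:up} gives the upper bound. In that case \eqref{eq:bulk} with $\Delta=2\log\La$ and Lemma~\ref{lem:N0}(a) give $\Eo\gtrsim N_0$, while $\sigma/\sqrt\eta=O(1)$. This proves the polylogarithmic assertions.

Now let $\eta>-2\eps$, so that $S\ge e^{2\eta}\ge1/2$. For uniformity, it suffices to prove the formula along a subsequence of any sequence of instances. We have $\zeta-\zeta_*=-\sum_i\log(1-w_i/2)\le\sigma^2/2$. So if $\sigma^2=o(\La)$, then $\Ns=n^{1-o(1)}$ and we are done. We may thus assume that $\sigma^2\asymp\La$ and $\eta\La\to\lambda\in[0,\infty]$.

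If $\lambda=0$, the term containing $N_0$ is absent or at most one. Lemma~\ref{lem:window} with $\bar\eta=c/\La$ and small $c$ gives $\Phi^-=O(1)$, which settles this case. If $0<\lambda<\infty$, the upper bound follows from Lemmas~\ref{lem:window} and~\ref{lem:N0}(d). If $\lambda=\infty$, it follows from Lemma~\ref{lem:up}, because $\sigma/\sqrt\eta=o(\La)$.

For the lower bound when $\lambda>0$, use Lemma~\ref{lem:low}, in which $J=\La-\Delta-\cD(\eta-\Delta)$. If $\eta\to\infty$, take $\Delta=1$ and apply Lemma~\ref{lem:N0}(a). If $\eta$ is bounded, take $\Delta=\min\{1,(1-\tau)\eta\}$ and apply Lemma~\ref{lem:N0}(b). In both cases $J=\log N_0-o(\La)$. Let $\tau\downarrow0$. \qed

\subsection{Proof of Theorem~\ref{thm:pm}}

\textbf{The function $h$.} It is nonincreasing, since increasing $w$ restricts a fixed kernel. For $w\ge0$, the Schur test with a constant function and the Rayleigh quotient of the indicator of $[w/2,w/2+1/(1+w)]$ give
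\begin{equation}\label{eq:hplus}
ce^{-w^2/2}/(1+w)\le h(w)\le e^{-w^2/2}.
\end{equation}
As $w\to-\infty$, use \eqref{eq:auto} with $\kappa=\pi/|w|$ for a lower bound. For an upper bound, use the Schur test with $\chi(2u_0x/|w|)$ from Lemma~\ref{lem:cos}, and let $u_0\uparrow\pi/2$. Together these give
\begin{equation}\label{eq:hminus}
-\log h(w)\sim\pi^2/(2w^2).
\end{equation}

The trace of the $2k$th power of the operator is
\[
(2\pi)^{-k}\int_{(0,\infty)^{2k}}\prod_je^{-(x_j+x_{j+1}+w)^2/2}\,dx,
\]
with cyclic indices. It is log-concave in $w$, because marginals of log-concave functions are log-concave \cite{Pre}. Taking $2k$th roots and letting $k\to\infty$ shows that $\log h$ is concave.

By \eqref{eq:hminus} and concavity, $h$ is continuous and strictly decreasing, and the slope of $\log h$ is at most $-c\La^{-3/2}$ on $[-C\sqrt\La,\infty)$. The asymptotics of $w$ follow from \eqref{eq:hplus} and \eqref{eq:hminus}.

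\textbf{The risks.} Here $\eta=t/2$. As before we may assume $\eta>-2\eps$, so $S\ge1/2$. Weighting the null law by $\sqrt{nL}$ gives total mass $e^{\eta/2}$, and $g$ becomes $\La+\mu\xi$ with $\xi$ standard Gaussian.

A barrier is now a number $f=\sqrt n\,e^{\mu w'/2}$. On $[-2R,2R]$, the density of $g$ has bounded logarithmic derivative. For $|\log f|\le\La+1$, the part of the continuous kernel with a level above $R$ has Hilbert--Schmidt norm $O(1/n)$. Comparing the lattice kernel with a step kernel therefore gives
\[
\|T_f\|=(1+O(\delta))\,e^{\eta/2}\,h(w'+O(\delta))+O(1/n).
\]
By the slope bound, multiplying $f$ by $e$ lowers $\log h$ by at least $c\La^{-2}$, which is much larger than $\eps+\delta$.

Let $f_0=\sqrt n\,e^{\mu w/2}$. If $f_0\le1$, it follows that $f=e$ has $\|T_f\|\le e^{-\eps}$. Then $\Phi^-=O(1)$ and we are done.

Suppose $f_0>1$. By \eqref{eq:hplus} we have $w\le\sqrt\eta\le\mu/2$, and $f_0\le n$. Every $f\le f_0/e$ has $\|T_f\|>e^\eps$, while $f=ef_0$ has $\|T_f\|\le e^{-\eps}$. Hence $\Phi^+\ge f_0/e$ and $\Phi^-\le e^2\cost(f_0)$. Finally,
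\[
\E_0\min\{nL,f_0^2\}=\frac{f_0}{h(w)}\,\E e^{-\mu|\xi-w|/2}.
\]
For $w\le0$ this is at most $f_0/h(0)$. For $0\le w\le\mu/2$, the last expectation is at most $\E e^{w(\xi-w)}=e^{-w^2/2}$, and \eqref{eq:hplus} applies. So $\cost(f_0)\lesssim f_0$, and Theorem~\ref{thm:barrier} completes the proof. \qed

\subsection{Proofs of the corollaries}

\begin{proof}[Proof of Corollary~\ref{cor:mono}]
Each summand of $\psi_j$ is a convex function of $\zeta_i$ that vanishes at zero. For $\psi_1$ and $\psi_2$, this is the convexity of logarithms of sums of exponentials. For $\psi_0$, the derivative in $\zeta_i$ is
\[
\theta t_i/\rho_i=\theta(1+\theta t_i^2)/(1+\theta),
\]
which increases with $\rho_i$. By Karamata's inequality, passing to $(\zeta_i')$ cannot increase $N$, $N_0$ or $\eta$.

The summands of $\sigma^2+8\zeta_*$ are also convex. So if $\eta'>0$, then $\sigma'^2\ge\sigma^2-8\eta$, and hence $\sigma'^2/\eta'\ge\sigma^2/\eta-8$. The exponential factor in Theorem~\ref{thm:main} therefore increases by at most a constant factor. The planted matching values are given by the tangent lines at zero, so the same comparison applies to them.

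Now let $r=s=0$ and $\zeta=2\La$, so that $S=1$. For $d=1$, \eqref{eq:swap} gives $\Eo\ge c$. For $\lceil\La\rceil$ equal features, $\eta\to-\infty$ and $\sum_i\rho_i^2\to\infty$. Switching $M$ along any cycle of $M\sd\hat M$ does not lower the likelihood. By the geometric mean bound, cycles with at least six edges contribute at most
\[
2\sum_{k\ge3}\tr K^{2k}\le2\sum_{k\ge3}e^{(k-2)\eta}\to0.
\]
Transpositions contribute at most $2\E[e^{-Z/2}\one\{Z\ge0\}]$, where $Z=-2\sum_i\rho_i\xi_i\xi_i'$ as in Lemma~\ref{lem:N}. This tends to zero by the central limit theorem.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:jump}]
Bounded $\zeta_i$ and $\zeta_*\sim\La$ imply $v>0$. The limit then follows from Theorem~\ref{thm:main} and Lemma~\ref{lem:N0}(c).

Since $\log S=2\eta+2\sum_i\log\cosh(\zeta_i/2)$, we have $\gamma\ge0$, and $\gamma=0$ requires $\sum_i\zeta_i^2=o(\La)$. Under that condition, $\psi_1$ and $\psi_2$ are within $o(\La)$ of their planted matching values at $\zeta=2\La$. For $s=n^\alpha$ this gives
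\[
\log_nN_1=\min_\theta\Big[\alpha\theta+\frac{1-\theta}{1+\theta}\Big]+o(1),\qquad N_2\le z_{1/2}\le n^{\alpha+o(1)}.
\]
So $\gamma=0$ exactly when, in addition, $s\le n^{o(1)}$.

In the balanced case with equal correlations, put $y=e^{\zeta_1}>1$. Then $\gamma=2-\log y/\log\frac{1+y}2$. The inequality $\gamma<1/2$ is equivalent to $(1+y)^3<8y^2$, that is, to $(y-1)(y^2-4y-1)<0$. This says $y<2+\sqrt5$, or $\rho^2<4\sqrt5-8$.
\end{proof}

\section{Other lemmas}

\begin{lemma}[Schur test]\label{lem:schur}
For a symmetric nonnegative kernel $T$ and a function $F>0$, we have $|\langle\phi,T\phi\rangle|\le\int\phi^2\,TF/F$.
\end{lemma}

\begin{proof}
Integrate $2|\phi(z)\phi(z')|\le\phi(z)^2F(z')/F(z)+\phi(z')^2F(z)/F(z')$ against $T$.
\end{proof}

\begin{lemma}\label{lem:quad}
Let $Z$ be a polynomial of degree at most two in a centered Gaussian vector, with variance $v>0$.
\begin{enumerate}
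\item[(a)] $\Pr[|Z-\E Z|>t]\le2e^{-ct/\sqrt v}$.
\item[(b)] If $Z$ has no linear term, then $\Pr[|Z-\E Z|\le1]\ge c/(1+\sqrt v)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) is the tail bound for Gaussian polynomials \cite[Theorem 6.7]{Jan}. In (b), $Z-\E Z=\sum_jc_j(\xi_j^2-1)$. Gamma laws are self-decomposable, and this property is preserved by affine maps and independent sums. Every self-decomposable law is unimodal \cite{Yam}.

By (a) and H\"older's inequality, the positive and negative parts of $Z-\E Z$ both have mean at least $c\sqrt v$. So each of the intervals $\pm[c\sqrt v,C\sqrt v]$ has probability bounded below. By unimodality, the density is at least $c/\sqrt v$ between these intervals.
\end{proof}

\begin{lemma}\label{lem:cos}
Fix $u_0\in(0,\pi/2)$. There are $c_0>0$ and a smooth even function $\chi:\mathbb R\to[c_0,1]$, with bounded derivatives, that have the following properties. Let $\xi$ be a centered Gaussian polynomial of degree at most two with variance $v\to0$. Then, uniformly in $u$,
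\[
\E\chi(\xi-u)\le(1+O(v))\chi(u).
\]
If $u\ge-u_0$ and an event $\mathcal L$ satisfies $\Pr[\mathcal L,\ \xi-u<-u_0]\le c_0/4$, then
\[
\E[\chi(\xi-u)\one_{\mathcal L}]\le(1-v/2+o(v))\chi(u).
\]
\end{lemma}

\begin{proof}
Fix $u_1\in(u_0,\pi/2)$. Let $\chi$ equal the cosine on a neighborhood of $[-u_1,u_1]$, and extend it to a positive smooth even function that is constant near infinity. By Taylor's theorem and Lemma~\ref{lem:quad}(a),
\[
\E\chi(\xi-u)=\chi(u)+v\chi''(u)/2+O(v^{3/2}).
\]
This proves the first assertion, and the second for $|u|\le u_1$. For $u>u_1$, Chebyshev's inequality gives $\Pr[\mathcal L]\le c_0/4+O(v)\le\chi(u)/2$.
\end{proof}

\end{document}
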